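\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\oX}{\overline{X}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oD}{\bar{D}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A fully nonlinear trace theorem]{A trace and extension theorem for the $k$-Hessian energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case and Wang introduced a Dirichlet-to-Neumann operator for the $k$-Hessian equation. We determine its energy on the half-space, up to explicit constants, for $2\leq k<n/2$. In contrast with the Laplacian, the answer is local: if $f$ is the trace of a $k$-convex function, then the energy of $f$ is comparable to $\oint|\onabla f|^3\sigma_{k-2}(\oD^2f)$. When $k=2$ the trace norm is therefore the $W^{1,3}$-norm, and we prove this on curved boundaries as well. We also show that on the half-space the Case--Wang energy is nonnegative and satisfies the critical trace and Sobolev inequalities, with optimal constants, without any boundary condition.
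\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Write points of $\bR^n$ as $z=(x,y)\in\bR^{n-1}\times\bR$, and set $X=\{y>0\}$ and $M=\partial X$. The classical trace theorem~\cite{Ga} states that if $u$ decays at infinity and $u|_M=f$, then
\begin{equation}
 \label{eqn:model}
 \int_X|Du|^2\,dz\geq\oint_Mf(u_f)_n\,d\mu=c_n\oint_M\oint_M\frac{|f(x)-f(x')|^2}{|x-x'|^n}\,d\mu\,d\mu .
\end{equation}
Here $u_f$ is the harmonic extension of $f$, and $u_n=-u_y$ denotes the outward normal derivative. The inequality in~\eqref{eqn:model} is the Dirichlet principle. The equality expresses the least energy in terms of $f$ alone, and so identifies the trace space. Both halves are needed in applications such as Escobar's sharp trace inequality~\cite{Es} and the extension method of Caffarelli and Silvestre~\cite{CS}.

Case and Wang~\cite{CW} found the analogue of the first half for the $k$-Hessian operator $\sigma_k(D^2u)$ on bounded $(k-1)$-convex domains. Along a flat boundary their energy reduces to
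\begin{equation}
 \label{eqn:energy}
 \mE_k(u)=-\int_Xu\,\sigma_k(D^2u)\,dz+\oint_Mu\,B_k(u)\,d\mu,\qquad B_k(u)=u_n\,\sigma_{k-1}(\oD^2u),
\end{equation}
where $\onabla$ and $\oD^2$ are the gradient and Hessian in the variable $x$. They showed that, among $k$-convex functions with boundary values $f$, the energy is smallest at the solution $u_f$ of
\begin{equation}
 \label{eqn:dirichlet}
 \begin{cases}
  \sigma_k(D^2u)=0,&\text{in $X$},\\
  u=f,&\text{on $M$}.
 \end{cases}
\end{equation}
The minimum value is $\oint f\mB_k(f)$, where $\mB_k(f)=B_k(u_f)$ is a nonlocal and fully nonlinear operator. They proposed the study of $\mB_k$, suggested that its energy is related to the space $W^{\frac{2k-1}{k+1},k+1}(M)$, and asked whether it controls the $L^q(M)$-norm for the critical exponent $q=\frac{(k+1)(n-1)}{n-2k}$.

Our aim is to supply the second half of~\eqref{eqn:model}. \emph{Throughout, $2\leq k<n/2$.} Put $\lp z\rp=(1+|z|^2)^{1/2}$. Let $\mD(\bR^n)$ and $\mD(\oX)$ denote the smooth functions on $\bR^n$ and $\oX$, respectively, such that
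\[ |D^jv|\leq C\lp z\rp^{-\beta-j},\quad j=0,1,2,\qquad\text{for some }\beta>\frac{n-2k}{k+1}. \]
This decay makes the integrals in~\eqref{eqn:energy} converge. For functions on $\bR^n$ and on $M$, respectively, define
\[ E_k(v):=-\int_{\bR^n}v\,\sigma_k(D^2v)\,dz,\qquad\mJ_k(f):=\oint_M|\onabla f|^3\,\sigma_{k-2}(\oD^2f)\,d\mu . \]

\begin{theorem}
 \label{thm:main}
 Let $f$ be the restriction to $M$ of a $k$-convex function in $\mD(\bR^n)$. Then
 \begin{equation}
  \label{eqn:main}
  \frac{k+1}{6k(k-1)}\,\mJ_k(f)\leq\mE_k(u_f)\leq\frac{2(k+1)(n-k+1)}{3k(k-1)}\,\mJ_k(f).
 \end{equation}
\end{theorem}

No regularity of $u_f$ is assumed. Its energy is defined in Section~\ref{sec:extension} by means of Hessian measures, and equals $\oint f\mB_k(f)$ when $u_f$ is $C^{1,1}$ up to the boundary. The hypothesis on $f$ forces $\mB_k(f)\leq0$, and plays the role that $k$-convexity plays for the interior operator.

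Thus, for every $k\geq2$, the energy of the nonlocal operator $\mB_k$ is comparable to a local integral. Nothing of this kind holds when $k=1$. When $k=2$, the estimate~\eqref{eqn:main} reads
\[ \frac14\oint_M|\onabla f|^3\,d\mu\leq\mE_2(u_f)\leq(n-1)\oint_M|\onabla f|^3\,d\mu , \]
so the space suggested in~\cite{CW} is exactly right. When $k\geq3$ it is not; see Remark~\ref{rk:besov}. For $k=2$ the same description holds on curved boundaries. Below, $\mu_k[U]$ is the Hessian measure of Trudinger and Wang~\cite{TW}.

\begin{theorem}
 \label{thm:k2}
 Let $n\geq5$ and let $\Sigma$ be the boundary of a bounded smooth domain in $\bR^n$. There is a constant $C=C(\Sigma)$ such that
 \[ C^{-1}\|U\|_{W^{1,3}(\Sigma)}^3\leq\int_\Sigma(-U)\,d\mu_2[U]\leq C\|U\|_{W^{1,3}(\Sigma)}^3 \]
 for every continuous $2$-convex function $U$ on $\bR^n$ which vanishes at infinity and whose Hessian measure is supported on $\Sigma$.
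\end{theorem}

Our last result answers the half-space form of the question of Case and Wang. It applies to functions which need not extend $k$-convexly across $M$, and for which the boundary term in~\eqref{eqn:energy} has no sign. Set $m=\frac{(k+1)n}{n-2k}$ and
\[ \Theta_{\mathrm{tr}}:=\inf\frac{E_k(v)}{\|v\|_{L^q(M)}^{k+1}},\qquad\Theta:=\frac{E_k(v_0)}{\|v_0\|_{L^m(\bR^n)}^{k+1}},\qquad v_0:=-\lp z\rp^{-\frac{n-2k}{k}}, \]
where the infimum is over nonzero $k$-convex $v\in\mD(\bR^n)$. The number $\Theta$ is the best constant in the Hessian Sobolev inequality of X.-J.\ Wang~\cite{Wa}.

\begin{theorem}
 \label{thm:sobolev}
 It holds that $\Theta_{\mathrm{tr}}>0$. Moreover, every $k$-convex $u\in\mD(\oX)$ satisfies
 \begin{equation}
  \label{eqn:sobolev}
  \mE_k(u)\geq\frac12\Theta_{\mathrm{tr}}\|u\|_{L^q(M)}^{k+1},\qquad\mE_k(u)\geq2^{-\frac{2k}{n}}\Theta\,\|u\|_{L^m(X)}^{k+1}.
 \end{equation}
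 Both constants are optimal, and $v_0$ gives equality in the second inequality.
\end{theorem}

We now describe the closest earlier work. For functions vanishing on the boundary of a domain, Xiao and Zhang~\cite{XZ} and Verbitsky~\cite{Ve} characterized the measures $\omega$ for which the Hessian energy controls the $L^q(\omega)$-norm. The positivity of $\Theta_{\mathrm{tr}}$ is a consequence of their results; the new point in Theorem~\ref{thm:sobolev} is the removal of all boundary conditions. Ferrari, Franchi and Verbitsky~\cite{FFV} compared the Hessian energy with fractional Sobolev norms. Pointwise bounds by Wolff potentials are due to Labutin~\cite{La} and Phuc and Verbitsky~\cite{PV} for the function, and to He~\cite{He} for its gradient. To our knowledge, neither the trace estimate by $\mJ_k$ nor its converse has appeared before.

The proof of Theorem~\ref{thm:main} combines two identities of Rellich--Pohozaev type. One uses the equation to show that a definite part of the energy is carried by the normal derivative. The other evaluates this part on the boundary. Its integrand is positive by an observation of Trudinger and Wang~\cite[Lemma~4.2]{TW}, which is available only when $k\geq2$.

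Several questions are left open. The constants in~\eqref{eqn:main} are not claimed to be optimal, and we do not compute $\Theta_{\mathrm{tr}}$. On curved hypersurfaces with $k\geq3$ we prove only the trace estimate (Proposition~\ref{prop:trace}), not its converse. We also do not treat the $L^q$-inequality of~\cite{CW} on bounded domains.

Section~\ref{sec:bg} recalls the facts about $k$-convex functions that we need. Section~\ref{sec:identities} establishes the integral identities for smooth functions, and Section~\ref{sec:extension} deduces Theorem~\ref{thm:main}. Theorem~\ref{thm:sobolev} is proved in Section~\ref{sec:reflection} and Theorem~\ref{thm:k2} in Section~\ref{sec:k2}.

\section{Preliminaries}
\label{sec:bg}

\subsection{The cone and the Newton tensors}
Let $\Gamma_k^+$ be the open convex cone of symmetric matrices $A$ with $\sigma_1(A),\dotsc,\sigma_k(A)>0$. The Newton tensors $T_j=T_j(A)$ are determined by $T_0=I$ and $T_j=\sigma_jI-T_{j-1}A$. They commute with $A$ and satisfy
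\[ \Tr(T_{j-1}A)=j\sigma_j,\qquad\Tr T_j=(n-j)\sigma_j,\qquad T_j(\xi,\xi)=\sigma_j(A|_{\xi^\perp})\quad\text{for }|\xi|=1 . \]
If $A\in\Gamma_k^+$, then $T_j>0$ for $j\leq k-1$; hence $A|_{\xi^\perp}\in\Gamma_{k-1}^+$. If $A$ is a Hessian, then each $T_j$ is divergence-free. See~\cite{CNS,Wa}.

Let $e=\partial_y$, and let $\bar A$ be the restriction of $A$ to $e^\perp$. If $b$ is the component of $Ae$ in $e^\perp$, then
\begin{equation}
 \label{eqn:block}
 \sigma_j(A)=\sigma_j(\bar A)+A(e,e)\,\sigma_{j-1}(\bar A)-T_{j-2}(\bar A)(b,b),
\end{equation}
with the convention $T_{-1}=0$.

The next lemma is the form in which we use~\cite[Lemma~4.2]{TW}.

\begin{lemma}
 \label{lem:newton}
 Set $\tau=\frac{k(n-k+1)}{n}$, so that $k-\tau=\frac{k(k-1)}{n}>0$. If $A\in\overline{\Gamma_k^+}$, then
 \[ 0\leq T_{k-1}\leq\tau\sigma_{k-1}I . \]
\end{lemma}

\begin{proof}
 We may assume $A\in\Gamma_k^+$. Fix an eigenvalue $\lambda$, and let $s_j$ be the $j$-th elementary symmetric function of the other $n-1$ eigenvalues. The corresponding eigenvalue of $T_{k-1}$ is $s_{k-1}$, and $s_{k-1},s_{k-2}>0$. Since $s_k+\lambda s_{k-1}=\sigma_k>0$, Newton's inequality gives
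 \[ \sigma_{k-1}=s_{k-1}+\lambda s_{k-2}\geq s_{k-1}-\frac{s_ks_{k-2}}{s_{k-1}}\geq\left(1-\frac{(k-1)(n-k)}{k(n-k+1)}\right)s_{k-1}=\frac{s_{k-1}}{\tau}. \qedhere \]
\end{proof}

\subsection{$k$-convex functions}
A $C^2$ function is $k$-convex if its Hessian lies in $\overline{\Gamma_k^+}$. For upper semicontinuous functions this is understood in the viscosity sense. Such functions are subharmonic. The class is preserved by sums, maxima, mollification and upper semicontinuous regularizations of suprema. We use the following results from~\cite[Theorems~1.1, 3.1, 3.3 and~3.5]{TW}; the gradient estimate goes back to~\cite{Tr}.
\begin{enumerate}
 \item[(F1)] Each $k$-convex $v$ has a Hessian measure $\mu_k[v]$, equal to $\sigma_k(D^2v)\,dz$ when $v\in C^2$. If $v_i\to v$ locally uniformly, then $\mu_k[v_i]\to\mu_k[v]$ weakly.
 \item[(F2)] If $v\leq0$ is smooth and $k$-convex on $B_{2r}$, then
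 \[ \int_{B_r}\sigma_j(D^2v)\,dz\leq Cr^{n-2j}\sup_{B_{2r}}|v|^j\qquad\text{for }j\leq k. \]
 \item[(F3)] If $v$ is continuous and $k$-convex on a closed ball $\overline{B_r}$, then there is a unique continuous $k$-convex $\tilde v$ with $\mu_k[\tilde v]=0$ in $B_r$ and $\tilde v=v$ on $\partial B_r$. It satisfies $\tilde v\geq v$, and $|D\tilde v|\leq Cr^{-1}\osc_{B_r}\tilde v$ on $B_{r/2}$.
\end{enumerate}

In Sections~\ref{sec:identities} and~\ref{sec:extension} we work with smooth $k$-convex functions on $\bR^n$ satisfying only
\begin{equation}
 \label{eqn:decay}
 |v|+\lp z\rp|Dv|\leq C\lp z\rp^{-\beta},\qquad\beta>\frac{n-2k}{k+1}.
\end{equation}
They are nonpositive by the maximum principle. Put $\kappa=(k+1)\beta-(n-2k)>0$. Applying (F2) on dyadic annuli, in $\bR^n$ and in $M$, gives for $R\geq1$
\begin{multline}
 \label{eqn:tails}
 \int_{|z|>R}\left(\lp z\rp^{-\beta}\sigma_k+\lp z\rp^{-2\beta-2}\sigma_{k-1}+\lp z\rp^{-3\beta-4}\sigma_{k-2}\right)dz\\
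 +\oint_{M\cap\{|x|>R\}}\lp x\rp^{-3\beta-3}\sigma_{k-2}(\oD^2v)\,d\mu\leq C'R^{-\kappa}.
\end{multline}
Here $\sigma_j=\sigma_j(D^2v)$, and $C'$ depends on $v$ only through $\beta$ and the bound for $\lp z\rp^\beta|v|$. Since $|T_j|\leq C\sigma_j$ for $j\leq k-1$, this shows that all integrals in Section~\ref{sec:identities} converge absolutely. It also shows, using a cut-off function at scale $R\to\infty$, that there are no contributions from infinity when the divergence theorem is applied there.

\section{The integral identities}
\label{sec:identities}

Given a smooth function $v$, we abbreviate
\[ p=Dv,\qquad A=D^2v,\qquad\sigma=\sigma_{k-1}(A),\qquad T=T_{k-1}(A),\qquad S=T_{k-2}(A). \]
Thus $SA=\sigma I-T$.

\begin{lemma}
 \label{lem:div}
 For any smooth function $v$ and any smooth vector field $Y$,
 \begin{align}
  \label{eqn:d1}\Div(v\,Tp)&=T(p,p)+kv\sigma_k,\\
  \label{eqn:d2}\Div(|p|^2Sp)&=(k+1)|p|^2\sigma-2T(p,p),\\
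  \label{eqn:d3}\Div(|p|^3SY)&=3|p|\lp(\sigma I-T)p,Y\rp+|p|^3\lp S,DY\rp,\\
  \label{eqn:d4}\Div\left(v_yTp-\tfrac12|p|^2Te\right)&=kv_y\sigma_k,\\
  \label{eqn:d5}\Div(v_y|p|^2Se)&=|p|^2\bigl(\sigma-T(e,e)\bigr)+2v_y^2\sigma-2v_yT(p,e),\\
  \label{eqn:d6}\Div\left(v_y|p|Sp-\tfrac13|p|^3Se\right)&=v_y\left(k|p|\sigma-|p|^{-1}T(p,p)\right).
 \end{align}
 In the last line, $|p|^{-1}T(p,p)$ is zero where $p=0$.
\end{lemma}

\begin{proof}
 We have $Dv_y=Ae$ and $D|p|^2=2Ap$. Also $\Div(Tp)=k\sigma_k$ and $\Div(Sp)=(k-1)\sigma$, while $Te$ and $Se$ are divergence-free. Together with $SA=\sigma I-T$, this yields~\eqref{eqn:d1}--\eqref{eqn:d3} and~\eqref{eqn:d5}. In~\eqref{eqn:d4} the terms $\lp Ae,Tp\rp$ and $\lp Ap,Te\rp$ cancel because $TA$ is symmetric. In~\eqref{eqn:d6} the terms $|p|\lp Ae,Sp\rp$ and $|p|\lp Ap,Se\rp$ cancel because $SA$ is symmetric. What remains is
 \[ v_y\Div(|p|Sp)=v_y\left((k-1)|p|\sigma+|p|^{-1}\lp SAp,p\rp\right). \qedhere \]
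\end{proof}

For the rest of this section, $v$ is smooth and $k$-convex on $\bR^n$ and satisfies~\eqref{eqn:decay}. Integrating~\eqref{eqn:d1} and~\eqref{eqn:d2} gives the known formula
\begin{equation}
 \label{eqn:positive}
 E_k(v)=\frac{k+1}{2k}\int_{\bR^n}|p|^2\sigma\,dz ;
\end{equation}
compare~\cite{BNST}, where identities like~\eqref{eqn:d2} and~\eqref{eqn:d4} are used for overdetermined problems. We first prove the trace estimate, which controls the full gradient.

\begin{proposition}
 \label{prop:trace}
 It holds that
 \begin{gather}
  \label{eqn:flat_trace}\oint_M|Dv|^3\sigma_{k-2}(\oD^2v)\,d\mu\leq\frac{3k(k-1)}{k+1}E_k(v),\\
  \label{eqn:hardy}\int_{\bR^n}\lp z\rp^{-3}|Dv|^3\sigma_{k-2}(D^2v)\,dz\leq C(n,k)E_k(v).
 \end{gather}
 If $\Sigma$ bounds a bounded smooth domain $\Omega$, then
 \begin{equation}
  \label{eqn:curved_trace}
  \oint_\Sigma|Dv|^3\sigma_{k-2}(D^2v|_{T\Sigma})\,d\mu\leq C(\Sigma,k)E_k(v).
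 \end{equation}
\end{proposition}

\begin{proof}
 By Lemma~\ref{lem:newton}, the operator norm of $\sigma I-T$ is at most $(k-1)\sigma$. Integrate~\eqref{eqn:d3} with $Y=e$ over each of the two half-spaces. Since $S(e,e)=\sigma_{k-2}(\oD^2v)$, adding the resulting estimates gives
 \[ 2\oint_M|p|^3\sigma_{k-2}(\oD^2v)\,d\mu\leq3(k-1)\int_{\bR^n}|p|^2\sigma\,dz . \]
 By~\eqref{eqn:positive} this is~\eqref{eqn:flat_trace}.

 Next take $Y=z/\lp z\rp$. Then $|Y|\leq1$ and $DY\geq\lp z\rp^{-3}I$. As $S\geq0$ and $\Tr S=(n-k+2)\sigma_{k-2}$, integrating~\eqref{eqn:d3} over $\bR^n$ gives~\eqref{eqn:hardy}.

 Finally, let $Y$ extend the outward unit normal of $\Sigma$ and integrate~\eqref{eqn:d3} over $\Omega$. The boundary term is the left-hand side of~\eqref{eqn:curved_trace}. The interior terms are bounded using~\eqref{eqn:positive} and~\eqref{eqn:hardy}.
\end{proof}

The converse needs a monotonicity assumption, and contains an error term which vanishes for solutions of~\eqref{eqn:dirichlet}.

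\begin{proposition}
 \label{prop:converse}
 Suppose in addition that $v$ is even in $y$ and that $v_y\geq0$ in $X$. Then
 \begin{equation}
  \label{eqn:converse}
  E_k(v)\leq\frac{4(k+1)(n-k+1)}{3k(k-1)}\,\mJ_k(v|_M)+(k+1)\int_{\bR^n}yv_y\,\sigma_k\,dz .
 \end{equation}
\end{proposition}

\begin{proof}
 Multiplying~\eqref{eqn:d4} by $2y$ and integrating by parts yields
 \[ \int_{\bR^n}|p|^2T(e,e)\,dz=2k\int_{\bR^n}yv_y\sigma_k\,dz+2\int_{\bR^n}v_yT(p,e)\,dz . \]
 Add this to the integral of~\eqref{eqn:d5}. With Lemma~\ref{lem:newton}, we obtain
 \begin{equation}
  \label{eqn:equipartition}
  \begin{split}
   \int_{\bR^n}|p|^2\sigma\,dz&=2k\int_{\bR^n}yv_y\sigma_k\,dz+\int_{\bR^n}\left(4v_yT(p,e)-2v_y^2\sigma\right)dz\\
   &\leq2k\int_{\bR^n}yv_y\sigma_k\,dz+8\tau\int_Xv_y|p|\sigma\,dz .
  \end{split}
 \end{equation}
 Now integrate~\eqref{eqn:d6} over $X$. Since $v_y=0$ on $M$, this gives the identity
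 \[ \int_Xv_y\left(k|p|\sigma-|p|^{-1}T(p,p)\right)dz=\frac13\mJ_k(v|_M). \]
 By Lemma~\ref{lem:newton}, the integrand on the left is at least $(k-\tau)v_y|p|\sigma$. Hence the last term of~\eqref{eqn:equipartition} is at most
 \[ \frac{8\tau}{3(k-\tau)}\mJ_k(v|_M)=\frac{8(n-k+1)}{3(k-1)}\mJ_k(v|_M). \]
 Multiplying by $\frac{k+1}{2k}$ and using~\eqref{eqn:positive} completes the proof.
\end{proof}

\section{The energy of the extension}
\label{sec:extension}

Let $v\in\mD(\bR^n)$ be $k$-convex, with decay rate $\beta$, and let $f=v|_M$. Define
\[ U:=\sup\left\{w:\ w\text{ is $k$-convex on }\bR^n,\ w\leq0,\ w|_M\leq f\right\}. \]

\begin{lemma}
 \label{lem:extension}
 The function $U$ has the following properties.
 \begin{enumerate}
  \item It is continuous, $k$-convex and even in $y$. Moreover $U|_M=f$, and $\mu_k[U]$ is supported on $M$.
  \item It is nondecreasing in $y$ on $X$.
  \item It is Lipschitz and satisfies~\eqref{eqn:decay} almost everywhere.
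 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Let $P$ be the Poisson extension of $f$ to the two half-spaces. It is nonpositive and uniformly continuous. By the maximum principle, the competitors in the definition of $U$ are exactly the $k$-convex minorants of $P$. In particular, $v\leq U\leq P$, so $U|_M=f$. Translating competitors shows that a modulus of continuity for $P$ is also one for $U$. Hence $U$ is continuous and $k$-convex, and it is clearly even. If $U$ is replaced, in a closed ball disjoint from $M$, by the solution given by (F3), the result is again a competitor. It therefore equals $U$, and so $\mu_k[U]=0$ off $M$.

 (2) Fix $t>0$. The function equal to $U(x,y)$ for $y\leq t$ and to $\max\{U(x,y),U(x,2t-y)\}$ for $y>t$ is a competitor. Thus $U(x,2t-y)\leq U(x,y)$ for all $y>t>0$, which is the claim.

 (3) The bound for $|U|$ follows from $v\leq U\leq0$. For $y>0$ we claim that
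 \begin{equation}
  \label{eqn:barrier}
  0\leq U(x,y)-f(x)\leq P(x,y)-f(x)\leq Cy\lp x\rp^{-\beta-1}.
 \end{equation}
 Only the last inequality needs proof. The Poisson kernel $K_y(\zeta)$ is even in $\zeta$ and at most $Cy|\zeta|^{-n}$. In $\int K_y(\zeta)(f(x+\zeta)-f(x))\,d\zeta$, the region $|\zeta|<\lp x\rp/2$ contributes at most $Cy\lp x\rp^{-\beta-1}$ by Taylor's formula. Since $f\leq0$, the remaining region contributes at most $Cy\lp x\rp^{-1}|f(x)|$. This proves~\eqref{eqn:barrier}.

 Consider the oscillation of $U$ on the ball of radius $y/2$ about $z=(x,y)$. If $y\leq\lp x\rp$, it is at most $Cy\lp x\rp^{-\beta-1}$ by~\eqref{eqn:barrier}. If $y>\lp x\rp$, it is at most $Cy^{-\beta}$. In both cases (F3) gives the required bound for $|DU|$.
\end{proof}

Thus $u_f:=U|_{\oX}$ is the solution of~\eqref{eqn:dirichlet} which vanishes at infinity. We define its energy by
\begin{equation}
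 \label{eqn:weak_energy}
 \mE_k(u_f):=\frac12\int_M(-f)\,d\mu_k[U].
\end{equation}

\begin{remark}
 Suppose that $u_f\in C_{\mathrm{loc}}^{1,1}(\oX)$. Then $D^2U$ is the sum of a locally bounded function and the measure $-2(u_f)_n\,e\otimes e\,d\mu$. Mollifying, and using~\eqref{eqn:block} and the weak continuity of $\sigma_{k-1}$ on horizontal slices, one finds $\mu_k[U]=-2\mB_k(f)\,d\mu$. So~\eqref{eqn:weak_energy} agrees with~\eqref{eqn:energy}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Convolve $U$ with $\rho_\eps(x)\chi_\delta(y)$, where $\rho$ and $\chi$ are standard mollifiers, $\chi$ is even and nonincreasing in $|y|$, and $\eps,\delta\leq1$. The result is smooth, $k$-convex and even in $y$, and it satisfies~\eqref{eqn:decay} with a constant independent of $\eps$ and $\delta$. For $y>0$ its $y$-derivative is
 \[ \int_0^\infty(\rho_\eps*U_y)(x,t)\bigl(\chi_\delta(y-t)-\chi_\delta(y+t)\bigr)\,dt\geq0 . \]
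 For fixed $\eps$, its restriction to $M$ converges to $\rho_\eps*f$ in $C_{\mathrm{loc}}^2$ as $\delta\to0$, because all $x$-derivatives of $\rho_\eps*U$ are continuous. A diagonal argument therefore produces functions $v_i$ which satisfy the hypotheses of Proposition~\ref{prop:converse}, with $v_i\to U$ uniformly and $v_i|_M\to f$ in $C_{\mathrm{loc}}^2$.

 The estimate~\eqref{eqn:tails} is uniform in $i$. Together with (F1), it gives
 \[ \mJ_k(v_i|_M)\to\mJ_k(f),\qquad E_k(v_i)\to2\mE_k(u_f), \]
 and also
 \[ \limsup_{i\to\infty}\int_{\bR^n}y\,\partial_yv_i\,\sigma_k(D^2v_i)\,dz\leq C\int_{\bR^n}|y|\lp z\rp^{-\beta-1}\,d\mu_k[U]=0 . \]
 Passing to the limit in~\eqref{eqn:flat_trace} and~\eqref{eqn:converse} yields~\eqref{eqn:main}.
\end{proof}

\begin{remark}
 \label{rk:besov}
 When $k\geq3$, the energy does not control the trace in $W_{\mathrm{loc}}^{\frac{2k-1}{k+1},k+1}(M)$. Take $0\neq a\in M$ and $v=\max\{v_0(z-a),v_0(z+a)\}$. The mollifications of $v$ are $k$-convex and, by (F2) and~\eqref{eqn:tails}, have bounded energy. However, the gradient of $v|_M$ jumps across a hyperplane of $M$. It therefore does not belong to $W_{\mathrm{loc}}^{s,k+1}$ for any $s\geq\frac1{k+1}$, in particular for $s=\frac{k-2}{k+1}$.
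\end{remark}

\section{A reflection principle}
\label{sec:reflection}

The even reflection of a $k$-convex function on $\oX$ need not be $k$-convex, or even subharmonic. Its horizontal slices are still $(k-1)$-convex, and we show that this is enough. The first step is a formula for $\mE_k$ without a boundary term.

\begin{lemma}
 \label{lem:action}
 If $u\in\mD(\oX)$, then
 \begin{equation}
  \label{eqn:action}
  \mE_k(u)=\frac{k+1}{2}\int_X\left(u_y^2+\frac1k|\onabla u|^2\right)\sigma_{k-1}(\oD^2u)\,dz .
 \end{equation}
 If $h\in\mD(\bR^n)$, then $E_k(h)$ is given by the same integral over $\bR^n$.
\end{lemma}

\begin{proof}
 Write $s=\sigma_{k-1}(\oD^2u)$ and $\bar T=T_{k-2}(\oD^2u)$. Since $\bar T$ is divergence-free in $x$, a direct computation using~\eqref{eqn:block} gives
 \begin{multline*}
  \partial_y(uu_ys)+\Div_x\left(\tfrac12u_y^2\,\bar T\,\onabla u-uu_y\,\bar T\,\onabla u_y\right)\\
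  =\frac{k+1}{2}u_y^2s+u\left(\sigma_k(D^2u)-\sigma_k(\oD^2u)\right).
 \end{multline*}
 Integrating over $X$ yields $\mE_k(u)=\frac{k+1}{2}\int_Xu_y^2s-\int_Xu\,\sigma_k(\oD^2u)$. On each slice,~\eqref{eqn:d1} and~\eqref{eqn:d2} give $-\int u\,\sigma_k(\oD^2u)\,dx=\frac{k+1}{2k}\int|\onabla u|^2s\,dx$. This proves~\eqref{eqn:action}. For $h$, add the formulas for the two half-spaces; the boundary terms in~\eqref{eqn:energy} cancel.
\end{proof}

In particular, $\mE_k(u)\geq0$ if $u$ is $k$-convex. The first term in~\eqref{eqn:action} is the kinetic energy of the path $y\mapsto u(\cdot,y)$ for a real analogue of the Hessian Mabuchi metric of~\cite{GST}.

Fix $a>0$ and $\frac{n-2k}{k+1}<\gamma<\frac{n-2k}{k}$, and set $w=-a\lp z\rp^{-\gamma}$. The eigenvalues of $D^2w$ are positive multiples of $(1,\dotsc,1,\lambda)$ with $\lambda>-\gamma-1>-\frac{n-k}{k}$. Hence $D^2w\in\Gamma_k^+$.

The next lemma says that the energy decreases on passing to the $k$-convex envelope. Its proof borrows the translation argument of Bedford and Taylor~\cite{BT} and the orthogonality property of envelopes exploited by Berman and Boucksom~\cite{BB}.

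\begin{lemma}
 \label{lem:envelope}
 Let $h\geq w$ be smooth on $\bR^n$. Suppose that $h=w$ outside a compact set and that $\oD^2h\in\Gamma_{k-1}^+$ everywhere. Then there is a $k$-convex $V\in C^{1,1}(\bR^n)$ such that $w\leq V\leq h$ and $E_k(V)\leq E_k(h)$.
\end{lemma}

\begin{proof}
 For $s\geq0$, let $P_s$ be the largest $k$-convex minorant of $H_s:=h+\frac s2y^2$, and put $V_s=P_s-\frac s2y^2$. Then $w\leq V_s\leq h$, and $V_s$ is nondecreasing in $s$. By~\eqref{eqn:block} and compactness, there is an $s_0$ such that $H_{s_0}$ is $k$-convex. Thus $V_{s_0}=h$. We show that $V=V_0$ has the required properties.

 Choose $\Lambda$ with $D^2H_s\leq\Lambda I$ for all $s\leq s_0$. For each $\zeta\in\bR^n$, the function
 \[ \tfrac12\bigl(P_s(z+\zeta)+P_s(z-\zeta)\bigr)-\tfrac12\Lambda|\zeta|^2 \]
 is a $k$-convex minorant of $H_s$, hence of $P_s$. So $D^2P_s\leq\Lambda I$. As $P_s$ is subharmonic, it is $C^{1,1}$ with a bound independent of $s\leq s_0$. Moreover,
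 \begin{equation}
  \label{eqn:orthogonal}
  \sigma_k(D^2P_s)=0\quad\text{almost everywhere on }\{V_s<h\}.
 \end{equation}
 Otherwise $P_s$ would have a second order Taylor polynomial $Q$, with $D^2Q\in\Gamma_k^+$, at some point $z_0$ of this set. For $\theta$ small and then $r$ small, replacing $P_s$ on $B_r(z_0)$ by $\max\{P_s,Q+\theta(r^2/4-|z-z_0|^2)\}$ would give a larger $k$-convex minorant of $H_s$.

 Let $0\leq s<s'\leq s_0$ and $\phi=V_{s'}-V_s$. Then $\phi\geq0$ has compact support and vanishes on $\{V_s=h\}$. The functions $W_t=V_s+t\phi+\frac{s'}{2}y^2$ are $k$-convex for $t\in[0,1]$. The usual variational formulas, which extend to $C^{1,1}$ functions by mollification, give
 \begin{gather*}
  E_k(V_{s'})-E_k(V_s)=-(k+1)\int_0^1\int_{\bR^n}\phi\,\sigma_k\bigl(D^2(V_s+t\phi)\bigr)\,dz\,dt,\\
  \frac{d}{dt}\int_{\bR^n}\phi\,\sigma_k(D^2W_t)\,dz=-\int_{\bR^n}T_{k-1}(D^2W_t)(D\phi,D\phi)\,dz\leq0 .
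 \end{gather*}
 By~\eqref{eqn:block},
 \[ \sigma_k\bigl(D^2(V_s+t\phi)\bigr)=\sigma_k(D^2W_t)-s'\sigma_{k-1}(\oD^2W_t)\leq\sigma_k(D^2W_t). \]
 By~\eqref{eqn:block} and~\eqref{eqn:orthogonal}, $\phi\,\sigma_k(D^2W_0)=(s'-s)\phi\,\sigma_{k-1}(\oD^2V_s)$ almost everywhere. Combining these facts,
 \[ E_k(V_{s'})-E_k(V_s)\geq-C(s'-s)\int_{\bR^n}(V_{s'}-V_s)\,dz, \]
 with $C$ independent of $s$ and $s'$. Summing over a partition of $[0,s_0]$ of mesh $\ell$ gives $E_k(h)-E_k(V_0)\geq-C\ell\int(h-V_0)\,dz$. Now let $\ell\to0$.
\end{proof}

\begin{proposition}
 \label{prop:reflection}
 Let $u\in\mD(\oX)$ satisfy $\oD^2u\in\overline{\Gamma_{k-1}^+}$. Then there are $k$-convex functions $v_i\in\mD(\bR^n)$, each radial outside a compact set, such that
 \[ \limsup_{i\to\infty}v_i(x,y)\leq u(x,|y|)\leq0,\qquad\limsup_{i\to\infty}E_k(v_i)\leq2\mE_k(u). \]
\end{proposition}

\begin{proof}
 The slices of $u$ are subharmonic and decay, so $u\leq0$. Take $\gamma$ smaller than the decay rate of $u$. For $0<\eps\leq\frac14$ set
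 \[ u_\eps(x,y)=u\bigl(x,\sqrt{y^2+\eps^2}-\eps\bigr)+\eps w(x,y). \]
 If $a$ is large, then $w/2\leq u_\eps\leq0$ for all such $\eps$. Fix a smooth convex function $\psi$ with $\psi(t)=\max\{t,0\}$ for $|t|\geq\frac12$, and define
 \[ h_\eps=w+\eps\,\psi\left(\frac{u_\eps-\eps-w}{\eps}\right). \]
 Then $h_\eps\geq w$. Also $h_\eps=w$ where $|w|\leq\eps/2$, and $h_\eps=u_\eps-\eps$ where $|w|\geq3\eps$. Furthermore,
 \[ \oD^2h_\eps=(1-\psi')\oD^2w+\psi'\oD^2u_\eps+\eps^{-1}\psi''\,\onabla(u_\eps-w)\otimes\onabla(u_\eps-w)\in\Gamma_{k-1}^+ . \]
 The last term is supported where $|w|$ is comparable to $\eps$. Therefore $|Dh_\eps|\leq C\lp z\rp^{-\gamma-1}$ and $|\oD^2h_\eps|\leq C\lp z\rp^{-\gamma-2}$, uniformly in $\eps$. As $\eps\to0$, we have $h_\eps\to u(x,|y|)$ pointwise. By Lemma~\ref{lem:action} and dominated convergence, $E_k(h_\eps)\to2\mE_k(u)$.

 Apply Lemma~\ref{lem:envelope} to $h_\eps$. The resulting function $V$ is $C^{1,1}$ and equals $w$ outside a compact set. Its radial mollifications are $k$-convex, lie in $\mD(\bR^n)$ and are radial outside a compact set. They converge to $V$ uniformly and in energy. A diagonal sequence gives the $v_i$.
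\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
 We use two known inequalities for $k$-convex functions $g\in C^2(\overline{B_R})$ which vanish on $\partial B_R$, where $B_R$ is centered at the origin:
 \[ -\int_{B_R}g\,\sigma_k(D^2g)\,dz\geq\Theta\|g\|_{L^m(B_R)}^{k+1},\qquad-\int_{B_R}g\,\sigma_k(D^2g)\,dz\geq c\|g\|_{L^q(M\cap B_R)}^{k+1}. \]
 The first is Wang's inequality~\cite{Wa}. The second is the trace theorem of~\cite[Section~4]{Ve} for Lebesgue measure on $M$; by scaling, $c>0$ does not depend on $R$.

 Let $u\in\mD(\oX)$ be $k$-convex and let $v_i$ be given by Proposition~\ref{prop:reflection}. For large $R$, each $v_i$ is constant on $\partial B_R$. Subtracting this constant and letting $R\to\infty$ gives
 \[ E_k(v_i)\geq\Theta\|v_i\|_{L^m(\bR^n)}^{k+1},\qquad E_k(v_i)\geq c\|v_i\|_{L^q(M)}^{k+1}. \]
 By Fatou's lemma,
 \[ 2\mE_k(u)\geq2^{\frac{n-2k}{n}}\Theta\|u\|_{L^m(X)}^{k+1},\qquad2\mE_k(u)\geq c\|u\|_{L^q(M)}^{k+1}. \]
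 The first of these is the second inequality of~\eqref{eqn:sobolev}. Equality holds for $v_0$, which is even in $y$.

 By Lemma~\ref{lem:action}, any $k$-convex $v\in\mD(\bR^n)$ satisfies
 \begin{equation}
  \label{eqn:split}
  E_k(v)=\mE_k\bigl(v(x,y)|_{\oX}\bigr)+\mE_k\bigl(v(x,-y)|_{\oX}\bigr).
 \end{equation}
 Hence $\Theta_{\mathrm{tr}}\geq c>0$. By the definition of $\Theta_{\mathrm{tr}}$, we may replace $c$ by $\Theta_{\mathrm{tr}}$ in the estimate for $v_i$. This gives the first inequality of~\eqref{eqn:sobolev}. By~\eqref{eqn:split}, a larger constant there would contradict the definition of $\Theta_{\mathrm{tr}}$.
\end{proof}

\section{The case $k=2$}
\label{sec:k2}

When $k=2$, the weight $\sigma_{k-2}$ in $\mJ_k$ is identically one, and the converse of the trace estimate can be obtained by duality. This argument does not use the symmetry of the half-space. For a measure $\nu$ on $\bR^n$, define the Wolff potential
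\[ W\nu(z)=\int_0^\infty\left(\frac{\nu(B_r(z))}{r^{n-4}}\right)^{1/2}\frac{dr}{r}. \]
If $U$ is $2$-convex on $\bR^n$ and vanishes at infinity, and $\nu=\mu_2[U]$, then by~\cite{La,PV}
\begin{equation}
 \label{eqn:wolff}
 C^{-1}W\nu\leq-U\leq C\,W\nu .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:k2}]
 Set $\nu=\mu_2[U]$ and $E=\int(-U)\,d\nu$. Note that $E$ is finite. Fix a ball $B$ containing $\Sigma$.

 We begin with the lower bound for $E$. By~\eqref{eqn:wolff} and (F3), $U$ satisfies~\eqref{eqn:decay} outside $2B$ with $\beta=\frac{n-4}{2}$. So Proposition~\ref{prop:trace} applies to the mollifications $U_\eps$, and $E_2(U_\eps)\to E$ by (F1) and~\eqref{eqn:tails}. Letting $\eps\to0$ in~\eqref{eqn:hardy} and~\eqref{eqn:curved_trace} shows that $U|_\Sigma\in W^{1,3}(\Sigma)$ and
 \[ \int_{3B}|DU|^3\,dz+\oint_\Sigma|\nabla^\Sigma U|^3\,d\mu\leq CE . \]
 It remains to bound $\|U\|_{L^3(\Sigma)}$. By~\eqref{eqn:wolff}, $-U\geq c\,\nu(\Sigma)^{1/2}$ on $\Sigma$, and so $E\geq c\,\nu(\Sigma)^{3/2}$. Again by~\eqref{eqn:wolff}, $|U|\leq C\nu(\Sigma)^{1/2}\leq CE^{1/3}$ on $3B\setminus2B$. The Poincar\'e inequality now bounds $U$ in $W^{1,3}(3B)$, hence in $L^3(\Sigma)$, by $CE^{1/3}$.

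 For the upper bound we use Wolff's inequality in dimension $d=n-1$~\cite[Section~4.5]{AH}. It implies that
 \[ \int|\varphi|\,d\omega\leq C\|\varphi\|_{W^{1,3}(\bR^d)}\left(\int\int_0^1\left(\frac{\omega(B_r(x))}{r^{d-3}}\right)^{1/2}\frac{dr}{r}\,d\omega(x)\right)^{2/3} \]
 for all measures $\omega$ on $\bR^d$ and all continuous $\varphi\in W^{1,3}(\bR^d)$. Since $d-3=n-4$, the inner integral has the same exponent as $W\nu$. Using finitely many charts of $\Sigma$ and a partition of unity, and then~\eqref{eqn:wolff}, we obtain
 \[ E\leq C\|U\|_{W^{1,3}(\Sigma)}\left(\int W\nu\,d\nu\right)^{2/3}\leq C\|U\|_{W^{1,3}(\Sigma)}E^{2/3}. \]
 As $E$ is finite, this gives $E\leq C\|U\|_{W^{1,3}(\Sigma)}^3$.
\end{proof}

\end{document}
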